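\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hf}{\hat f}
\newcommand{\tA}{\widetilde A}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\bf Heavy-tailed regression through reduction to two-valued outputs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
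\end{center}

{\small
\noindent{\sc Abstract:}
We consider least squares regression when the only assumption is a bound $\sigma^2$ on the second moment of the output given the input. Exponential risk bounds under this assumption are known for particular comparison classes, each with its own estimator. Most of the general theory still requires bounded or light-tailed outputs.

We show that the problem reduces to the case of an output taking two values, whatever the class and the input distribution. In expectation the reduction is exact: the two minimax excess risks are equal for every sample size. In deviations, any algorithm for outputs $\pm(1+2\eta)\sigma$ can be turned into an estimator for heavy-tailed outputs. With probability $1-\eps$, its risk exceeds the risk of the algorithm, averaged over the outputs, by at most $C_\eta\sigma^2\log(\eps^{-1})/n$. Hence every exponential risk bound for bounded outputs holds under a second moment condition, with the same leading term. When the input distribution is known, a bound in expectation is enough. The same estimator tolerates contaminated outputs and moments of order less than two. The proof combines a multi-affine extension of the algorithm with a PAC-Bayesian posterior which repairs an atypical sample. The estimator is not computationally efficient.

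\medskip
\noindent{\sc Mathematics Subject Classification:} 62G08, 62G35, 62C20.

\medskip
\noindent{\sc Keywords:} Least squares regression, Heavy tails, Misspecified models, Minimax risk, PAC-Bayesian theorems, Aggregation, Robust statistics.
}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{The statistical task}

We observe independent copies $Z_i=(X_i,Y_i)$ of a pair $(X,Y)$ with unknown distribution $P$ on $\X\times\R$. Here $\X$ is a standard Borel space. Write $\mu$ for the distribution of $X$ and $g(x)=\E[Y|X=x]$ for the regression function. The risk of a prediction function $f$ is $R(f)=\E[Y-f(X)]^2$. It differs by a constant from
\[
\cE(f)=\int (f-g)^2\,d\mu .
\]
Given a class $\cF$ of functions, which need not contain $g$, we look for an estimator $\hf$ with a small excess risk
\[
R(\hf)-\inf_{f\in\cF}R(f)=\cE(\hf)-\cE^*,\qquad\text{where }\ \cE^*=\inf_{f\in\cF}\cE(f).
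\]
The estimator may lie outside $\cF$. Our assumption is that $P$ belongs to
\[
\cP_\sigma=\bigl\{P:\ \E[Y^2|X=x]\le\sigma^2\text{ for all }x\bigr\}
\]
for a known $\sigma>0$. This set puts no restriction on $\mu$, and the noise may depend on the input in any way.

Audibert and Catoni \cite{AC} discovered that such an assumption is enough when $\cF$ is a bounded convex subset of a $d$-dimensional linear space. They obtain, with probability $1-\eps$, an excess risk of order $[d+\log(\eps^{-1})]/n$, just as if the output were bounded. Their proof uses both the convexity and the dimension of $\cF$. It leaves open whether the phenomenon belongs to linear models or to the least squares loss itself:
\begin{quote}
Is there a class of functions for which outputs with two conditional moments are harder to predict than bounded outputs?
\end{quote}
We show that the answer is no. This is exact in expectation. In deviations it holds up to a small inflation of $\sigma$ and of the sample size, and up to an additive term of order $\sigma^2\log(\eps^{-1})/n$, which cannot be avoided.

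\medskip
\noindent{\bf Notation.}
For $P\in\cP_\sigma$ and $B\ge\sigma$, let $P^B$ be the distribution with the same $\mu$ and $g$ as $P$ and with $Y\in\{-B,B\}$. The function $\cE$ is the same under $P$ and $P^B$. The norm and inner product of $L^2(\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. To \emph{clip} a function is to replace it by $(f\wedge\sigma)\vee(-\sigma)$. Since $|g|\le\sigma$, clipping does not increase $\cE$, and a clipped function has $\cE(f)\le4\sigma^2$. Algorithms are assumed jointly measurable in the sample and the test point. The letter $C$ denotes numerical constants.

\subsection*{Outline and contributions}

Section~\ref{sec:lit} reviews the known bounds. Section~\ref{sec:main} describes the reduction and states the main results: Theorem~\ref{th:exp} in expectation and Theorem~\ref{th:main} in deviations. Section~\ref{sec:gen} gives the generic PAC-Bayesian bounds behind Theorem~\ref{th:main}, and applies them to contaminated outputs and to outputs without a variance. Section~\ref{sec:proofs} contains the proofs. Appendix~\ref{sec:lb} shows that the deviation term has the right order.

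The main contribution is Theorem~\ref{th:main}. It involves no class and no complexity measure. It takes an arbitrary algorithm for two-valued outputs and returns an estimator that does as well with heavy-tailed outputs, with exponential deviations. The existing theory of bounded regression can therefore be used as it stands under the assumption $P\in\cP_\sigma$.

\section{Known results}\label{sec:lit}

\subsection{Bounded outputs}

Suppose that $\cF$ is convex and that $f^*$ minimizes the risk over $\cF$. Let $s_1,\dots,s_n$ be independent random signs, and put
\[
\varrho_n(B)=\inf\biggl\{t>0:\ B\,\E\sup_{f\in\cF,\ \|f-f^*\|^2\le t}\ \frac1n\sum_{i=1}^ns_i(f-f^*)(X_i)\le t\biggr\}.
\]
The following is Corollary 5.3 of Bartlett, Bousquet and Mendelson \cite{BBM}, written for the square loss. The usual measurability conditions and the existence of minimizers are understood.

\begin{thm}\label{th:bbm}
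If $\cF$ is convex, and if $Y$ and the functions of $\cF$ take values in $[-B,B]$, then for any $\delta\in(0,1)$ the empirical risk minimizer has excess risk at most $C[\varrho_n(B)+B^2\log(\delta^{-1})/n]$ with probability at least $1-\delta$.
\end{thm}

If $\cF$ lies in a linear space of dimension $d$, the Cauchy--Schwarz inequality gives $\varrho_n(B)\le B^2d/n$.

Without convexity, empirical risk minimization must be replaced by an aggregation procedure. The next result is due to Rakhlin, Sridharan and Tsybakov \cite[Theorem 3 and Remark 4]{RST}.

\begin{thm}\label{th:rst}
Let $Y$ and the functions of $\cF$ take values in $[-B,B]$. Assume that on any finite sample the $L^2$ covering number of $\cF$ at scale $uB$ is at most $(D/u)^v$, for $0<u\le1$. There are a constant $C_D$ and an estimator such that, for $n\ge C_Dv$ and any $\delta\in(0,1)$, the excess risk is at most $C_DB^2[v\log(en/v)+\log(\delta^{-1})]/n$ with probability at least $1-\delta$.
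\end{thm}

The same paper treats classes of polynomial entropy. Its authors observe that their bounds in expectation extend to unbounded outputs under some tail condition, and that bounds in probability demand more of the tails. The offset Rademacher bounds of \cite{LRS} allow unbounded outputs. In deviations they use fourth moments and a lower isometry condition, and the complexity then involves the actual noise.

\subsection{Heavy-tailed outputs}

Our starting point is the following result \cite[Theorem 2.1]{AC}.

\begin{thm}\label{th:ac}
Let $\cF$ be the set of linear combinations of $d$ given functions, with coefficients in a compact convex set. Assume that $\cF$ has $L^\infty$-diameter at most $H$ and that $\E\{[Y-f^*(X)]^2|X\}\le\sigma^2$. There is a randomized estimator whose excess risk is, with probability at least $1-\eps$, at most
\[
(2\sigma+H)^2\,\frac{16.6\,d+12.5\log(2\eps^{-1})}{n}.
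\]
\end{thm}

Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} work under the assumption $P\in\cP_\sigma$. They obtain the order $\sigma^2[d\log(n/d)+\log(\eps^{-1})]/n$ for a whole linear space, and the optimal rate for a finite bounded dictionary. Tajdini, Lee, Scarlett and Jamieson \cite{TLSJ} reduce linear regression with fewer than two moments to the finite variance case.

For general classes, the least squares estimator needs more than two moments to keep its Gaussian rate \cite{HW}. Median-of-means procedures \cite{LM,LL,Men} restore exponential deviations. They assume an equivalence of norms or a similar condition on the class, and their rates depend on a multiplier process weighted by the noise. Li and Neykov \cite{LN} study minimax rates of robust nonparametric regression by means of packings and pairwise comparisons.

\subsection{Known input distribution}

When $\mu$ is known, one can take a basis $\phi_1,\dots,\phi_d$ of a linear model that is orthonormal in $L^2(\mu)$, and estimate the $j$-th coefficient by $n^{-1}\sum_iY_i\phi_j(X_i)$. Under $P\in\cP_\sigma$ this projection estimator has expected excess risk at most $\sigma^2d/n$ \cite{Tsy03}. Its deviations are only polynomial. A robust version has exponential deviations, with a larger leading constant \cite{MVZ}.

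\subsection{What the survey leaves open}

In each of these works the treatment of heavy tails is tied to a complexity measure or to a type of class. We know of no earlier result comparing the heavy-tailed and bounded problems for an arbitrary class.

There is also a specific difficulty with misspecified models. An estimator lying outside $\cF$ can have a negative excess risk. A bound in expectation then gives no bound in probability, even at a fixed confidence level \cite{Aud07,MVZ}. So one cannot simply run an algorithm several times and select a good run.

\section{A risk bound inherited from an arbitrary algorithm}\label{sec:main}

Let $A$ be an algorithm that maps $n$ observations with outputs in $\{-B,B\}$ to a prediction function. We clip its predictions and average them over its internal randomness, if there is any. By convexity this can only decrease its expected risk given the data. So from now on $A$ is deterministic, with values in $[-\sigma,\sigma]$.

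Extend $A$ to real outputs by
\begin{equation}\label{eq:ext}
\tA\bigl((x_i,y_i)_{i\le n}\bigr)=\sum_{s\in\{-1,1\}^n}\ \prod_{i=1}^n\frac{1+s_iy_i/B}{2}\ A\bigl((x_i,Bs_i)_{i\le n}\bigr).
\end{equation}
The map $\tA$ is affine in each $y_i$, and it agrees with $A$ on two-valued outputs. If all $|y_i|\le B$, it is the average of $A$ over a random rounding of the outputs, a device that goes back to Hodges and Lehmann \cite{HL}. For larger outputs some of the weights are negative.

\subsection{The bound in expectation}

\begin{thm}\label{th:exp}
Take $B=\sigma$. For any $P\in\cP_\sigma$, we have $\E_P\,\cE(\tA)\le\E_{P^\sigma}\,\cE(A)$. Consequently, for any $n$, any class $\cF$ and any set $\cT$ of pairs $(\mu,g)$ with $|g|\le\sigma$,
\[
\inf_{\hf}\ \sup_{\substack{P\in\cP_\sigma\\ (\mu,g)\in\cT}}\bigl[\E\,\cE(\hf)-\cE^*\bigr]
=\inf_{\hf}\ \sup_{\substack{P:\ Y\in\{-\sigma,\sigma\}\\ (\mu,g)\in\cT}}\bigl[\E\,\cE(\hf)-\cE^*\bigr].
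\]
\end{thm}

\begin{proof}
See Section~\ref{sec:pext}.
\end{proof}

The set $\cT$ is arbitrary. The identity thus covers well-specified and misspecified models, with a known, restricted or arbitrary input distribution.

\subsection{The bound in deviations}\label{sec:est}

The extension $\tA$ alone cannot have exponential deviations: when $A$ is the empirical mean, so is $\tA$. We will use it to generate a prior distribution.

Fix $\eta\in(0,1/2]$ and $B=(1+2\eta)\sigma$, and suppose that we have $n+m$ observations.

\medskip\noindent{\bf The prior.}
Perturb the first $n$ observations independently, as follows.
\begin{itemize}
\item With probability $1-\eta$, replace $(X_i,Y_i)$ by $(X_i,Y_i/(1-\eta))$.
\item With probability $\eta$, replace it by $(X_i',\pm\sigma)$, with a fair sign. If $\mu$ is unknown, take $X_i'=X_i$. If $\mu$ is known, draw $X'_i$ from $\mu$.
\end{itemize}
Apply $\tA$ to the perturbed sample and clip the result. Let $\pi$ be the distribution of this random function given $Z_1,\dots,Z_n$.

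\medskip\noindent{\bf The aggregation.}
Let $\varphi$ be the exponential of the bounded influence function of \cite{Cat12}:
\[
\varphi(w)=\begin{cases}1/2,& w\le-1,\\ 1+w+w^2/2,&-1\le w\le0,\\ 1/\varphi(-w),& w\ge0.\end{cases}
\]
Put $\lambda=1/(72\sigma^2)$ and $\pi_1=\pi$. For $t=1,\dots,m$, let $(x,y)=Z_{n+t}$ and define
\begin{equation}\label{eq:agg}
\begin{gathered}
f_t=\int f\,\pi_t(df),\qquad
W_t(f)=\lambda\Bigl\{\bigl[y-f_t(x)\bigr]^2-\Bigl[y-\frac{f_t(x)+f(x)}2\Bigr]^2\Bigr\},\\
\pi_{t+1}(df)\propto\varphi\bigl(W_t(f)\bigr)\,\pi_t(df).
\end{gathered}
\end{equation}
The estimator is $\hf=m^{-1}\sum_{t=1}^mf_t$. It depends on $A$, $\sigma$ and $\eta$, but not on the confidence level.

\medskip\noindent{\bf The benchmark.}
Let $Y_1^\circ,\dots,Y_n^\circ\in\{-B,B\}$ be fictitious outputs such that the pairs $(X_i,Y_i^\circ)$ are independent with distribution $P^B$. Let $A^\circ=A((X_i,Y_i^\circ)_{i\le n})$, and put
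\begin{equation}\label{eq:r}
r=\begin{cases}\E[\cE(A^\circ)\,|\,X_1,\dots,X_n]&\text{if $\mu$ is unknown},\\ \E\,\cE(A^\circ)&\text{if $\mu$ is known},\end{cases}
\qquad\quad \kappa=\frac{\eta^3\,m}{20000\,\sigma^2}.
\end{equation}

\begin{thm}\label{th:main}
For any algorithm $A$ and any $P\in\cP_\sigma$,
\[
\E\exp\bigl\{\kappa\,[\cE(\hf)-r]\bigr\}\le1 .
\]
In particular, for any $\eps\in(0,1)$, with probability at least $1-\eps$,
\[
\cE(\hf)\le r+\frac{20000\,\sigma^2\log(\eps^{-1})}{\eta^3\,m}.
\]
\end{thm}

\begin{proof}
Take $\tP=P$ in Theorem~\ref{th:robust}, and apply Markov's inequality.
\end{proof}

The constant in front of $r$ is one, so we may subtract $\cE^*$ from both sides, whatever the class $\cF$.

\begin{cor}\label{co:transfer}
Let $\cF$ be any class, $P\in\cP_\sigma$, $a\ge0$, $b>0$ and $\eps\in(0,1)$. The hypotheses below concern the excess risk of $A$ under $P^B$, before or after it is clipped and averaged. The conclusions concern $\hf$ under $P$.
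\begin{enumerate}
\item Suppose that for every $\delta\in(0,1)$ the excess risk of $A$ is at most $a+b\log(\delta^{-1})$ with probability $1-\delta$. Then with probability at least $1-\eps$,
\[
\cE(\hf)-\cE^*\le a+(2b+\kappa^{-1})\log(4\eps^{-1}).
\]
\item Suppose that for one value of $\delta$ it is at most $a$ with probability $1-\delta$. Then with probability at least $1-\eps-n\delta$,
\[
\cE(\hf)-\cE^*\le a+4\sigma^2/n+\kappa^{-1}\log(\eps^{-1}).
\]
\item Suppose that $\mu$ is known and that the expected excess risk of $A$ is at most $a$. Then with probability at least $1-\eps$,
\[
\cE(\hf)-\cE^*\le a+\kappa^{-1}\log(\eps^{-1}).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The third point is Theorem~\ref{th:main}. For the other two we use the version of $\hf$ that ignores $\mu$. Let $\cE_A$ be the value of $\cE$ at the function returned by the algorithm of the hypothesis. By convexity,
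\[
r\le\E[\cE_A\wedge4\sigma^2\,|\,X_1,\dots,X_n].
\]

In the first case, $S=(\cE_A-\cE^*-a)_+$ satisfies $\P(S>bt)\le e^{-t}$ for $t>0$, so $\E e^{S/(2b)}\le2$. Jensen's inequality gives $\E\exp\{(r-\cE^*-a)/(2b)\}\le2$. Hence $r-\cE^*\le a+2b\log(4\eps^{-1})$ with probability at least $1-\eps/2$. It remains to apply Theorem~\ref{th:main} at level $\eps/2$.

In the second case,
\[
r-\cE^*\le a+4\sigma^2\,\P(\cE_A-\cE^*>a\,|\,X_1,\dots,X_n).
\]
By Markov's inequality, this conditional probability exceeds $1/n$ with probability at most $n\delta$.
\end{proof}

Taking $m=n$ and $\eta=1/2$, so that $B=2\sigma$, we may feed in Theorems~\ref{th:bbm} and~\ref{th:rst}.

\begin{cor}\label{co:classes}
Let the functions of $\cF$ take values in $[-\sigma,\sigma]$. In each of the following cases there is an estimator, based on $2n$ observations and ignoring $\mu$, whose excess risk obeys the stated bound with probability at least $1-\eps$, for all $P\in\cP_\sigma$ and $\eps\in(0,1)$.
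\begin{enumerate}
\item If $\cF$ is convex, the bound is $C[\varrho_n(2\sigma)+\sigma^2\log(2\eps^{-1})/n]$.
\item If $\cF$ and $n$ are as in Theorem~\ref{th:rst} with $B=2\sigma$, the bound is $C'_D\,\sigma^2[v\log(en/v)+\log(2\eps^{-1})]/n$, where $C'_D$ depends only on $D$.
\end{enumerate}
\end{cor}

\begin{rmk}
The quantity $\varrho_n$ does not involve the noise, and no equivalence of norms is assumed. For a $d$-dimensional class we recover the bound of Theorem~\ref{th:ac} up to numerical constants, with an estimator that may leave $\cF$. Indeed, under the hypotheses of that theorem, pick any $f_0\in\cF$. The output $Y-f_0(X)$ has conditional second moment at most $(\sigma+H)^2$, and the class $\cF-f_0$ is bounded by $H$. Convex aggregation with $d>\sqrt n$, which is left aside in \cite{AC}, is covered in the same way by feeding in the optimal bound of Lecu\'e \cite{Lec}.
\end{rmk}

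\begin{rmk}
Small values of $\eta$ preserve sharp constants. Let $\mu$ be known and let $A$ be the projection estimator. For any $P\in\cP_\sigma$, the excess risk over the linear model is, with probability $1-\eps$, at most
\[
(1+2\eta)^2\,\frac{\sigma^2d}{n}+\frac{20000\,\sigma^2\log(\eps^{-1})}{\eta^3m}.
\]
Given $N$ observations, take $m=\lceil\eta N\rceil$ and let $\eta$ tend slowly to zero. As $N\to\infty$, the bound is $(1+o(1))\,\sigma^2d/N$ whenever $\log(\eps^{-1})=o(d)$. For the mean of a random vector, Lee and Valiant \cite{LV} obtain a leading constant one when $\log^2(\eps^{-1})$ is small compared with the effective dimension.
\end{rmk}

\begin{rmk}
The result has limits. The sum \eqref{eq:ext} has $2^n$ terms, so the reduction is statistical and not computational. The bound $\sigma$ must be known, and we have not tried to optimize the constants. When $\mu$ is unknown, the fluctuations of $A$ that come from the inputs remain in $r$. This is why the first two points of Corollary~\ref{co:transfer} start from a bound in probability.
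\end{rmk}

\section{A generic PAC-Bayes approach}\label{sec:gen}

\subsection{Notation and setting}

Let $K(\rho,\pi)$ be the Kullback--Leibler divergence, and let $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $h$ is a distance, that $h^2(Q,P)\le K(Q,P)$, and that $h^2$ is at most twice the total variation distance. For a distribution $\pi$ on clipped functions and $\theta>0$, define the free energy
\[
\Psi_\theta(\pi)=-\log\int\exp[-\theta\,\cE(f)]\,\pi(df)\in[0,4\sigma^2\theta].
\]

We keep a target distribution $P\in\cP_\sigma$, which defines $\cE$. The observations no longer have to be drawn from it.

Let $\nu_1,\dots,\nu_n$ be distributions on $\X$, and put $P_i(dx,dy)=\nu_i(dx)P(dy|x)$. Let $\bar\nu_i$ be the product of $\nu_i$ with the uniform distribution on $\{-1,1\}$. On the set $\Omega=\{\keep\}\cup(\X\times\{-1,1\})$, define
\[
\Lambda_i=(1-\eta)\delta_{\keep}+\eta\,\bar\nu_i,\qquad\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_n .
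\]
An element of $\Omega$ acts on an observation $z=(x,y)$ by
\[
\Gamma(z,\keep)=\Bigl(x,\frac{y}{1-\eta}\Bigr),\qquad\Gamma\bigl(z,(x',s)\bigr)=(x',\sigma s).
\]
For a sample $\mathbf z=(z_1,\dots,z_n)$ and $\omega\in\Omega^n$, let $f_{\mathbf z,\omega}$ be the clipped version of $\tA\bigl((\Gamma(z_i,\omega_i))_{i\le n}\bigr)$. Let $\pi_{\mathbf z}$ be its distribution when $\omega\sim\Lambda$.

The prior of Section~\ref{sec:est} corresponds to $\nu_i=\mu$ when $\mu$ is known. When $\mu$ is unknown, it corresponds to $\nu_i=\delta_{X_i}$, after conditioning on the inputs.

\subsection{The PAC-Bayes bounds}

The first bound says that the free energy of the random prior is exponentially unlikely to be much larger than $\theta$ times the \emph{expected} risk of $A$.

\begin{thm}\label{th:gen}
Let $\mathbf Z=(Z_1,\dots,Z_n)$ have independent coordinates with arbitrary distributions $\tP_1,\dots,\tP_n$. Let $Z_1^\circ,\dots,Z^\circ_n$ be independent with distributions $P_1^B,\dots,P_n^B$. With $c=\eta^3/32$, we have for any $\theta>0$
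\[
\log\E\exp\bigl[c\,\Psi_\theta(\pi_{\mathbf Z})\bigr]\le c\,\theta\,\E\,\cE\bigl(A(Z_1^\circ,\dots,Z_n^\circ)\bigr)+\sum_{i=1}^nh^2(\tP_i,P_i).
\]
\end{thm}

\begin{proof}
See Section~\ref{sec:pgen}.
\end{proof}

The second bound says that aggregation attains the free energy of any prior, with leading constant one.

\begin{prop}\label{pr:agg}
Let $\pi$ be a fixed distribution on clipped functions. Run \eqref{eq:agg} on $m$ independent observations with an arbitrary distribution $\tP$. For $\theta=m/(288\sigma^2)$,
\[
\log\E\exp\bigl[\theta\,\cE(\hf)\bigr]\le\Psi_\theta(\pi)+2m\,h^2(\tP,P).
\]
\end{prop}

\begin{proof}
See Section~\ref{sec:pagg}.
\end{proof}

\begin{thm}\label{th:robust}
Let the $n+m$ observations be independent with distribution $\tP$. Let $P\in\cP_\sigma$ have the same input distribution as $\tP$, and define $\cE$, $r$ and $\kappa$ from $P$ as in \eqref{eq:r}. The estimator of Section~\ref{sec:est} satisfies
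\[
\E\exp\bigl\{\kappa[\cE(\hf)-r]\bigr\}\le\exp\bigl\{2(n+m)\,h^2(\tP,P)\bigr\}.
\]
\end{thm}

\begin{proof}
Write $h^2=h^2(\tP,P)$ and $\theta=m/(288\sigma^2)$. Apply Proposition~\ref{pr:agg} given the first $n$ observations $\mathbf Z$. Since $2c\le1$, Jensen's inequality gives
\[
\E\bigl[e^{c\theta\cE(\hf)}\,\big|\,\mathbf Z\bigr]\le\exp\bigl[c\,\Psi_\theta(\pi_{\mathbf Z})+mh^2\bigr].
\]
If $\mu$ is known, Theorem~\ref{th:gen} with $\nu_i=\mu$ yields $\E e^{c\theta[\cE(\hf)-r]}\le e^{(n+m)h^2}$.

If $\mu$ is unknown, let $h_x^2\in[0,2]$ be the squared Hellinger distance between $\tP(\cdot|x)$ and $P(\cdot|x)$. Then $\E h_X^2=h^2$. Apply Theorem~\ref{th:gen} given the inputs, with $\nu_i=\delta_{X_i}$, and integrate:
\[
\E\exp\Bigl\{c\theta[\cE(\hf)-r]-\sum_{i=1}^nh^2_{X_i}\Bigr\}\le e^{mh^2}.
\]
As $e^u\le1+4u$ on $[0,2]$, we also have $\E\exp\sum_ih_{X_i}^2\le e^{4nh^2}$. By the Cauchy--Schwarz inequality,
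\[
\E e^{c\theta[\cE(\hf)-r]/2}\le e^{2(n+m)h^2}.
\]
Finally $\kappa\le c\theta/2=\eta^3m/(18432\sigma^2)$, and Jensen's inequality concludes in both cases.
\end{proof}

Thus Theorem~\ref{th:main} and Corollary~\ref{co:transfer} remain true for a sample drawn from $\tP$, if we add $2(n+m)h^2(\tP,P)/\kappa$ to the bounds on $\cE(\hf)$. For $m=n$ and $\eta=1/2$, this extra term is $C\sigma^2h^2(\tP,P)$.

\subsection{Application to contaminated outputs}

Suppose that each output is replaced, independently with probability $\alpha$, by a draw from an arbitrary distribution which may depend on the input. Then $h^2(\tP,P)\le2\alpha$. The bounds of Corollary~\ref{co:classes} therefore hold with the extra term $C\sigma^2\alpha$. The estimator does not need to know $\alpha$.

\subsection{Application without a second moment}

Here $R$ may be infinite, and the excess risk is understood as $\cE(\hf)-\cE^*$.

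\begin{cor}\label{co:weak}
Assume that under $\tP$ we have $\E[|Y|^\beta|X]\le M^\beta$ for some $\beta\in(1,2]$. Let $\alpha\in(0,1]$ and $\sigma^2=5M^2\alpha^{1-2/\beta}$. There is $P\in\cP_\sigma$ with the same $\mu$ and $g$ as $\tP$, such that $h^2(\tP,P)\le4\alpha$. Hence the bounds of Corollary~\ref{co:transfer} hold under $\tP$ with the extra term $8(n+m)\alpha/\kappa$.
\end{cor}

\begin{proof}
Put $\tau=M\alpha^{-1/\beta}\ge M$. Given $X=x$, the event $|Y|>\tau$ has probability at most $\alpha$. Moreover $e(x)=\E[Y\one_{|Y|>\tau}|X=x]$ satisfies $|e(x)|\le M^\beta\tau^{1-\beta}=\alpha\tau$.

Let $P(\cdot|x)$ be the following mixture. With weight $1-\alpha$, take the conditional distribution of $Y\one_{|Y|\le\tau}$. With weight $\alpha$, take the point mass at $g(x)+(1-\alpha)e(x)/\alpha$, which lies in $[-2\tau,2\tau]$. The mean of the mixture is $g(x)$. Its second moment is at most $M^\beta\tau^{2-\beta}+4\alpha\tau^2=\sigma^2$. Its total variation distance to $\tP(\cdot|x)$ is at most $2\alpha$.
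\end{proof}

For example, let $\cF$ be convex, $d$-dimensional and bounded by $M$. Choose $\alpha=\min\{1,[d+\log(2\eps^{-1})]/n\}$. With probability $1-\eps$, the excess risk is at most
\[
CM^2\biggl(\frac{d+\log(2\eps^{-1})}{n}\biggr)^{2(\beta-1)/\beta}.
\]
The exponent is optimal already for the estimation of a real mean \cite{DLLO}.

\section{Proofs}\label{sec:proofs}

\subsection{Main ideas of the proofs}

\subsubsection{Only two moments matter for an affine response}

If a prediction is affine in one output, its squared error is a convex quadratic function of that output. For a given mean, and a second moment at most $B^2$, the expectation of such a function is largest for the two-valued output. We can then replace the outputs one at a time. This is Lindeberg's method for multilinear polynomials, as in \cite{MOO}. It is also close to the comparison of channels by $\chi^2$-divergences in \cite{MP}. The point that matters below is that the outputs need not be independent. It is enough to control their first two moments given the past.

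\subsubsection{Repairing an atypical sample}

An exponential moment is controlled by expectations under tilted distributions $Q$ of the sample. Under $Q$ the outputs are dependent and biased, and they contain too many outliers. A PAC-Bayesian posterior may depend on $P$ and $Q$, so we let it choose the perturbation. It discards observations that are more frequent under $Q$ than under $P$, which restores the second moment. It biases the random signs, which restores the mean exactly. The entropy cost of this repair is at most a constant times the entropy of $Q$, and the two terms cancel.

The coordinate-by-coordinate construction follows Marton's coupling method \cite{Mar}. The resulting inequality is akin to reverse hypercontractivity \cite{MOS}. The difference is that we cannot resample from the unknown distribution, so we restore two of its moments instead.

\subsubsection{Aggregating with leading constant one}

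The rule \eqref{eq:agg} is a progressive mixture \cite{Cat04} that uses the soft truncation of loss differences of \cite{AC}. Evaluating the loss at a midpoint creates a negative quadratic term, which absorbs the variance. This idea comes from \cite{HZC}, and is related to the second order correction of \cite{Win}. Bounded test functions give stability in Hellinger distance, as in $\rho$-estimation \cite{BBS}.

\subsection{Proof of Theorem~\ref{th:exp}}\label{sec:pext}

We prove a more general statement.

\begin{lemma}\label{le:ext}
Let $Z_i'=(X_i',Y_i')$, $i\le n$, be adapted to a filtration $(\cG_i)$. Assume that the distribution of $X_i'$ given $\cG_{i-1}$ is $\nu_i$, and that
\[
\E[Y_i'\,|\,\cG_{i-1},X_i']=g(X_i'),\qquad\E[(Y_i')^2\,|\,\cG_{i-1},X_i']\le B^2 .
\]
Let $Z_i^\circ\sim P_i^B$ be independent. Then $\E\,\cE(\tA(Z_1',\dots,Z_n'))\le\E\,\cE(A(Z_1^\circ,\dots,Z_n^\circ))$.
\end{lemma}

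\begin{proof}
Take the $Z_i^\circ$ independent of $\cG_n$, and put
\[
H_i=\E\,\cE\bigl(\tA(Z_1',\dots,Z_i',Z_{i+1}^\circ,\dots,Z_n^\circ)\bigr).
\]
We have $|\tA|\le\sigma\prod_j\max(1,|y_j|/B)$, so successive conditioning shows that $H_i$ is finite.

Condition on $\cG_{i-1}$ and on $Z^\circ_{i+1},\dots,Z_n^\circ$. As a function of the $i$-th observation $(x,y)$, the prediction has the form $F_x+yG_x$, for bounded functions $F_x$ and $G_x$. Its risk is
\[
\|F_x-g\|^2+2y\,\langle F_x-g,G_x\rangle+y^2\|G_x\|^2 .
\]
Under both $Z_i'$ and $Z_i^\circ$, the input has distribution $\nu_i$ and the output has conditional mean $g(x)$. The conditional second moment is at most $B^2$ for $Z_i'$, and equal to $B^2$ for $Z_i^\circ$. Hence $H_i\le H_{i-1}$, and $H_n\le H_0$.
\end{proof}

The first assertion of Theorem~\ref{th:exp} is the case $Z_i'=Z_i$, $\nu_i=\mu$, $B=\sigma$. It shows that the left-hand minimax risk is at most the right-hand one. The converse holds because distributions with outputs $\pm\sigma$ belong to $\cP_\sigma$.

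\subsection{Proof of Theorem~\ref{th:gen}}\label{sec:pgen}

\subsubsection{Repairing one observation}

\begin{lemma}\label{le:repair}
Fix $i\le n$, and let $Q$ be any distribution on $\X\times\R$. There is a Markov kernel $z\mapsto\rho_z$ with values in the distributions on $\Omega$, with the following properties. If $Z\sim Q$, $\omega\sim\rho_Z$ and $(X',Y')=\Gamma(Z,\omega)$, then
\begin{equation}\label{eq:moments}
X'\sim\nu_i,\qquad\E[Y'|X']=g(X'),\qquad\E[(Y')^2|X']\le B^2,
\end{equation}
and
\begin{equation}\label{eq:cost}
\E\,K(\rho_Z,\Lambda_i)\le16\,\eta^{-3}\,h^2(Q,P_i).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume $\sigma=1$. Write $\nu=\nu_i$ and $\bar\nu=\bar\nu_i$. Let $p$ and $q$ be densities of $P_i$ and $Q$ with respect to a common measure. Write $\E_x$ for the expectation under $P(dy|x)$.

\emph{Construction.} Ratios with a zero denominator are read as $1$. Put
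\[
u=\min(1,q/p),\qquad\zeta(x)^2=\E_x(1-u)^2,\qquad G=\{x:\zeta(x)\le\eta\},
\]
and $w(x,y)=\one_G(x)\min(1,p/q)$. Then $wq=\one_G\,up$. Define
\[
t(x)=1-\one_G(x)\,\E_xu,\qquad\Delta(x)=g(x)-\one_G(x)\,\E_x(Yu),\qquad v(x)=\eta+(1-\eta)t(x).
\]
On $G$, the Cauchy--Schwarz inequality gives $0\le t\le\zeta\le\eta$ and $|\Delta|=|\E_x[Y(1-u)]|\le\zeta\le\eta$. Outside $G$, we have $t=v=1$ and $|\Delta|=|g|\le1$. In both cases $|\Delta|\le v$. So the function
\[
\ell(x,s)=v(x)+s\Delta(x)
\]
is nonnegative on $\X\times\{-1,1\}$. Its integral is
\[
\bar v=\int\ell\,d\bar\nu=\int v\,d\nu=1-(1-\eta)\,\E_Qw\ \ge\eta .
\]
Let $\gamma$ be the probability distribution $\ell\bar\nu/\bar v$, and set
\[
\rho_z=(1-\eta)w(z)\,\delta_{\keep}+\bigl[1-(1-\eta)w(z)\bigr]\gamma .
\]

\emph{Moments.} On the event $\omega=\keep$, the pair $Z$ is distributed according to the sub-probability $(1-\eta)\one_G\,uP_i$. The complementary event has probability $\bar v$, and on it $\omega$ is distributed according to the sub-probability $\ell\bar\nu$. Therefore the density of $X'$ with respect to $\nu$ is $(1-\eta)(1-t)+v=1$. The conditional mean of $Y'$ is $\one_G\E_x(Yu)+\Delta=g$. Its conditional second moment is
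\[
\frac{\one_G\,\E_x(Y^2u)}{1-\eta}+v .
\]
This equals $1$ outside $G$. On $G$ it is at most $(1+2\eta)+2\eta\le B^2$. This proves \eqref{eq:moments}.

\emph{Entropy.} Put
\[
D_-=\int\frac{(p-q)_+^2}{p}=\int\zeta^2d\nu,\qquad D_+=\int\frac{(q-p)_+^2}{q}.
\]
Since $(\sqrt p+\sqrt q)^2\le4\max(p,q)$, we have $D_-+D_+\le4h^2(Q,P_i)$.

Split the divergence into the decision to keep the observation and the choice of a replacement. Bounding the first part by the $\chi^2$-divergence gives
\begin{equation}\label{eq:split}
\E\,K(\rho_Z,\Lambda_i)\le\frac{\E_Q(1-w)^2}{\eta}+\bar v\,K(\gamma,\bar\nu).
\end{equation}

Consider the first term. On $G$ we have $q(1-w)^2=(q-p)_+^2/q$. Outside $G$ we have $w=0$, and we use the inequality $q\le2p+4(q-p)_+^2/q$, which is checked separately for $q\le2p$ and $q>2p$. As $\nu(G^c)\le D_-/\eta^2$, we get
\[
\E_Q(1-w)^2\le4D_++2D_-/\eta^2 .
\]

For the second term, the $\chi^2$ bound gives
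\[
\bar v\,K(\gamma,\bar\nu)\le\frac{\operatorname{Var}_{\bar\nu}(\ell)}{\bar v}\le\frac1\eta\int(\ell-\eta)^2d\bar\nu=\frac1\eta\int\bigl[(1-\eta)^2t^2+\Delta^2\bigr]d\nu .
\]
The last integrand is at most $2\zeta^2$ on $G$ and at most $2$ outside $G$. So it is everywhere at most $2\zeta^2/\eta^2$, and the second term is at most $2D_-/\eta^3$.

The right-hand side of \eqref{eq:split} is thus at most $4(D_++D_-)/\eta^3$. This proves \eqref{eq:cost}.
\end{proof}

\subsubsection{Repairing the whole sample}

Write $\Psi(\mathbf z)=\Psi_\theta(\pi_{\mathbf z})$ and $\mathbf P=\tP_1\otimes\dots\otimes\tP_n$. Let $\mathbf Q$ be the distribution whose density with respect to $\mathbf P$ is proportional to $e^{c\Psi}$. Since $\Psi$ is bounded, $K(\mathbf Q,\mathbf P)$ is finite, and
\begin{equation}\label{eq:gibbs}
\log\E_{\mathbf P}\,e^{c\Psi}=c\,\E_{\mathbf Q}\Psi-K(\mathbf Q,\mathbf P).
\end{equation}
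Let $Q_i$ be the conditional distribution of $Z_i$ given $Z_1,\dots,Z_{i-1}$ under $\mathbf Q$. By the chain rule, $K(\mathbf Q,\mathbf P)=\sum_i\E_{\mathbf Q}K(Q_i,\tP_i)$.

Apply Lemma~\ref{le:repair} to $Q_i$, using densities with respect to $P_i+\tP_i$, and call the resulting kernel $\rho^i$. It is given by explicit formulas, so it depends measurably on $z_1,\dots,z_{i-1}$. Let
\[
\rho_{\mathbf z}=\rho^1_{z_1}\otimes\dots\otimes\rho^n_{z_n}.
\]
The variational formula for the free energy gives, for every $\mathbf z$,
\begin{equation}\label{eq:var}
\Psi(\mathbf z)\le\theta\int\cE(f_{\mathbf z,\omega})\,\rho_{\mathbf z}(d\omega)+K(\rho_{\mathbf z},\Lambda).
\end{equation}

Draw $\mathbf Z\sim\mathbf Q$ and then $\omega\sim\rho_{\mathbf Z}$. Let $\cG_i$ be generated by $(Z_j,\omega_j)_{j\le i}$. The distribution of $(\omega_j)_{j<i}$ given $\mathbf Z$ depends only on $(Z_j)_{j<i}$. So the distribution of $Z_i$ given $\cG_{i-1}$ is still $Q_i$. By \eqref{eq:moments}, the observations $Z_i'=\Gamma(Z_i,\omega_i)$ satisfy the hypotheses of Lemma~\ref{le:ext}. Since clipping does not increase $\cE$,
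\[
\E\,\cE(f_{\mathbf Z,\omega})\le\E\,\cE\bigl(A(Z_1^\circ,\dots,Z_n^\circ)\bigr).
\]

Next, the triangle inequality gives $h^2(Q_i,P_i)\le2K(Q_i,\tP_i)+2h^2(\tP_i,P_i)$. Summing \eqref{eq:cost} over $i$ and recalling that $c=\eta^3/32$, we obtain
\[
c\,\E_{\mathbf Q}K(\rho_{\mathbf Z},\Lambda)\le K(\mathbf Q,\mathbf P)+\sum_{i=1}^nh^2(\tP_i,P_i).
\]
Integrate \eqref{eq:var} under $\mathbf Q$ and insert the result into \eqref{eq:gibbs}. The two occurrences of $K(\mathbf Q,\mathbf P)$ cancel, and the theorem follows.

\subsection{Proof of Proposition~\ref{pr:agg}}\label{sec:pagg}

The function $\varphi$ satisfies, for all real $w$,
\begin{equation}\label{eq:phi}
\varphi(w)\varphi(-w)=1,\qquad\varphi(w)\le1+w+w^2/2,\qquad|\varphi(w)-1|\le\min(1,2|w|).
\end{equation}
For the middle inequality on $[0,1]$, use $(1+w+w^2/2)(1-w+w^2/2)=1+w^4/4$. The other cases are immediate.

Write $h=h(\tP,P)$. For any function $\psi$ with $|\psi|\le1$,
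\begin{equation}\label{eq:hell}
\begin{split}
\E_{\tP}\psi-\E_P\psi&=\int\psi\,\bigl(\sqrt{d\tP}-\sqrt{dP}\bigr)^2+2\int\psi\sqrt{dP}\,\bigl(\sqrt{d\tP}-\sqrt{dP}\bigr)\\
&\le h^2+2h\,(\E_P\psi^2)^{1/2}\le2h^2+\E_P\psi^2 .
\end{split}
\end{equation}

\subsubsection{One step}

Fix $t$ and a clipped function $f$, and condition on the previous observations. As a function of the new observation $(x,y)$,
\[
W_t(f)=\lambda\,(f-f_t)(x)\,\Bigl[y-\frac{3f_t(x)+f(x)}{4}\Bigr].
\]
Since $|3f_t+f|\le4\sigma$ and $P\in\cP_\sigma$, we have
\[
\E_PW_t(f)^2\le4\sigma^2\lambda^2\|f-f_t\|^2=\frac{\lambda}{18}\|f-f_t\|^2 .
\]
The mean can be written in two ways:
\[
\E_PW_t(f)=\lambda\langle g-f_t,f-f_t\rangle-\frac\lambda4\|f-f_t\|^2
=\frac\lambda2\bigl[\cE(f_t)-\cE(f)\bigr]+\frac\lambda4\|f-f_t\|^2 .
\]
Apply \eqref{eq:hell} to $\psi=\varphi(\pm W_t(f))-1$ and use \eqref{eq:phi}:
\begin{align*}
\E_{\tP}\,\varphi(\pm W_t(f))&\le1\pm\E_PW_t(f)+\tfrac92\,\E_PW_t(f)^2+2h^2\\
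&\le1\pm\E_PW_t(f)+\tfrac\lambda4\|f-f_t\|^2+2h^2 .
\end{align*}
With the plus sign, use the first expression for the mean, and recall that $\int(f-f_t)\,\pi_t(df)=0$. This gives
\begin{equation}\label{eq:up}
\E_{\tP}\int\varphi(W_t(f))\,\pi_t(df)\le e^{2h^2}.
\end{equation}
With the minus sign, use the second expression. This gives
\begin{equation}\label{eq:down}
\E_{\tP}\,\frac1{\varphi(W_t(f))}\le\exp\Bigl\{-\frac\lambda2\bigl[\cE(f_t)-\cE(f)\bigr]+2h^2\Bigr\}.
\end{equation}

\subsubsection{Conclusion}

Define
\[
U=\int\prod_{t=1}^m\varphi(W_t(f))\,\pi(df),\qquad
V=\int\prod_{t=1}^m\frac{\exp\{\lambda[\cE(f_t)-\cE(f)]/2\}}{\varphi(W_t(f))}\,\pi(df).
\]
By the definition of $\pi_t$, we have $U=\prod_t\int\varphi(W_t(f))\,\pi_t(df)$. So \eqref{eq:up} and successive conditioning give $\E U\le e^{2mh^2}$. In the same way, \eqref{eq:down} and Fubini's theorem give $\E V\le e^{2mh^2}$.

Convexity gives $m\,\cE(\hf)\le\sum_t\cE(f_t)$, and $\theta=\lambda m/4$. The Cauchy--Schwarz inequality with respect to $\pi$ then yields
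\[
e^{\theta\cE(\hf)-\Psi_\theta(\pi)}\le\int\exp\Bigl\{\frac\lambda4\sum_{t=1}^m\bigl[\cE(f_t)-\cE(f)\bigr]\Bigr\}\,\pi(df)\le\sqrt{UV}.
\]
Finally, $\E\sqrt{UV}\le(\E U\,\E V)^{1/2}\le e^{2mh^2}$.

\appendix

\section{The deviation term cannot be removed}\label{sec:lb}

We recall the classical two-point argument. Let $\X$ be a single point, let $N=n+m$, and let $e^{-N}/4\le\eps<1/4$. Put
\[
\gamma^2=\frac{1}{4N}\log\frac1{4\eps}\le\frac14 .
\]
Let $P_\pm$ have outputs in $\{-\sigma,\sigma\}$ with means $\pm\gamma\sigma$. Then
\[
K(P_+,P_-)=\gamma\log\frac{1+\gamma}{1-\gamma}\le4\gamma^2 .
\]
By \cite[Theorem 2.2]{Tsy09}, any test between $P_+$ and $P_-$ based on $N$ observations errs, under one of the two distributions, with probability at least $e^{-4N\gamma^2}/4=\eps$. Apply this to the sign of an estimator $\hf$. Under one of the two distributions, with probability at least $\eps$,
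\[
\cE(\hf)\ge\gamma^2\sigma^2=\frac{\sigma^2}{4N}\log\frac1{4\eps}.
\]
When $A$ is the empirical mean, however, $r\le B^2/n$. So for fixed $\eta$ and $m$ proportional to $n$, the additive term in Theorem~\ref{th:main} is optimal up to its constant.

\end{document}
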